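\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\cV}{\mathcal V}
\newcommand{\Tm}{\mathrm T_{\max}}
\newcommand{\Gt}{\mathrm G_2}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\vol}{vol}

\title{Critical torsion bounds for the harmonic flow of geometric structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a closed manifold of dimension $m\geq3$, either the harmonic flow of a geometric structure exists for all time and converges smoothly to a harmonic structure, or the $L^m$-norm of its torsion tends to infinity. We also bound the supremum of the torsion by a double exponential of this scale-invariant norm. This gives a double-logarithmic blow-up rate and a slightly supercritical criterion for convergence. Singular flows of parallelisms on $\mathbb S^3$ and of $\Gt$-structures on $\mathbb S^7$ show that the exponent $m$ is optimal. The estimates also hold for the harmonic map heat flow.
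\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A geometric structure on a Riemannian manifold, such as a parallelism, an almost complex structure or a $\Gt$-structure, is a section $\sigma$ of a homogeneous fibre bundle $\pi:N=P/H\to M$. Its \emph{torsion} is the vertical derivative $T:=d^\cV\sigma$, and it is \emph{harmonic} if it is critical for $E(\sigma):=\frac12\int_M|T|^2$. Loubeau and S\'a Earp \cite{LS} studied the negative gradient flow of $E$, the \emph{harmonic section flow}
\begin{equation}\label{HSF}\tag{HSF}
\partial_t\sigma_t=\tau^\cV(\sigma_t),\qquad \sigma_t|_{t=0}=\sigma_0\in\Gamma(\pi),
\end{equation}
where $\tau^\cV$ is the vertical tension field. We work with the following data, which include theirs when $m\geq 3$:
\begin{equation}\label{A}\tag{A}
\parbox{.86\textwidth}{$\bullet$ a closed connected Riemannian manifold $(M^m,g)$, with $m\geq3$;\\
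$\bullet$ a compact Lie group $G$, and a principal $G$-bundle $P\to M$ with a connection;\\
$\bullet$ a closed subgroup $H\subset G$, and the metric on $G/H$ induced by a bi-invariant one on $G$.}
\end{equation}
Each smooth $\sigma_0$ has a unique smooth evolution on a maximal interval $[0,\Tm)$. By \cite[Theorem 3]{LS}, if $T(t)$ is bounded in $L^{2m}$ uniformly in $t$, then the flow is global and converges to a harmonic structure along some sequence of times.

The norm of $T$ which is invariant under scaling is $L^m$. Our first result reaches this exponent, needs the bound only along a sequence of times, and gives convergence of the whole flow. We state it for the Lorentz quasi-norms
\[
\|T\|_{m,q}^q:=\int_0^\infty\big(\xi\vol\{|T|\geq\xi\}^{1/m}\big)^q\,\frac{d\xi}{\xi},
\qquad
\|T\|_{m,\infty}:=\sup_{\xi>0}\,\xi\vol\{|T|\geq\xi\}^{1/m}.
\]
The spaces $L^{m,q}$ increase with $q$, and $L^{m,m}=L^m$. Throughout,
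\[
Q(t):=\sup_M|T(t)|.
\]

\begin{theorem}\label{thm:conv}
Under the assumptions \eqref{A}, there is $c>0$, depending only on these data and on $Q(0)$, with the following property. Suppose that the solution of \eqref{HSF} satisfies one of the conditions
\begin{enumerate}[(i)]
\item $\displaystyle\liminf_{t\nearrow\Tm}\|T(t)\|_{m,q}<\infty$, for some $q<\infty$;
\item $\displaystyle\sup_{t<\Tm}\int_M\frac{|T(t)|^m}{\big(\log\log(e^e+|T(t)|)\big)^{c}}<\infty$.
\end{enumerate}
Then $\Tm=\infty$, and $\sigma_t$ converges in $C^\infty$, as $t\to\infty$, to a harmonic section.
\end{theorem}

In particular, $\|T(t)\|_{L^m}\to\infty$ as $t\nearrow\Tm$ along every flow which fails to converge, whether $\Tm$ is finite or not. The supercritical condition (ii) comes from an a priori estimate.

\begin{theorem}\label{thm:est}
Under the assumptions \eqref{A}, there are $C,c>0$, depending only on these data and on $Q(0)$, such that the following holds. If $K\geq2$ and $\|T(t')\|_{m,\infty}\leq K$ for all $t'\leq t$, then
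\begin{equation}\label{eq:main}
\log\big(e+Q(t)\big)\leq e^{K^C}\Big(1+\int_M|T(t)|^m\Big).
\end{equation}
Consequently:
\begin{enumerate}[(i)]
\item $\log\log\big(e^e+Q(t)\big)\leq\big(2+\sup_{t'\leq t}\|T(t')\|_{L^m}\big)^C$, for every $t<\Tm$.
\item If $\Tm<\infty$, then for all $t$ close to $\Tm$,
\[
\sup_{t'\leq t}\|T(t')\|_{L^m}\geq\Big(\log\log\frac1{\Tm-t}\Big)^{c}.
\]
\item If $\Tm<\infty$ and $\|T(t)\|_{m,\infty}\leq K$ for all $t$, then for all $t$ close to $\Tm$,
\[
\int_M|T(t)|^m\geq c\,e^{-K^C}\log\frac1{\Tm-t}.
\]
\end{enumerate}
\end{theorem}

The next result shows how little room is left in these statements.

\begin{theorem}\label{thm:sharp}
Let $M=\mathbb S^m$ be the round sphere, $P$ its oriented orthonormal frame bundle, and $(m,H)=(3,\{e\})$ or $(7,\Gt)$. There is a solution of \eqref{HSF}, homotopic to the standard structure, such that $\Tm<\infty$ and
\[
|T(x,t)|\leq \frac{C}{\sin r(x)}\qquad\text{for all } t<\Tm,
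\]
where $r$ is the distance from the north pole.
\end{theorem}

This singular solution is bounded in $L^{m,\infty}$, hence in $L^p$ for every $p<m$. So Theorem \ref{thm:conv}--(i) fails for $q=\infty$ and for all lower exponents, and the denominator in Theorem \ref{thm:conv}--(ii) cannot be replaced by $\log^{a}(e+|T|)$ with $a>1$. The solution also satisfies $\int|T|^m\leq C\log(e+Q)$, so the logarithm in \eqref{eq:main} is optimal.

Monotonicity formulae and $\eps$-regularity for \eqref{HSF} were obtained for particular groups in \cite{Gri,DGK,HL,DLS}, and for general $H$-structures by Fadel, Loubeau, Moreno and S\'a Earp \cite{FLMS} and by Fadel and Loubeau \cite{FL}. The convergence theorems in those works assume small torsion, energy or entropy. For large data, the closest result known to us is due to C.~Wang \cite{Wan}: a harmonic map heat flow whose gradient stays bounded in $L^m$ has no finite-time singularity. His proof adapts the work of Escauriaza, Seregin and \v Sver\'ak \cite{ESS} on the Navier--Stokes equations. It proceeds by compactness and gives no explicit estimate, and applying his theorem to the equivariant lift $P\to G/H$ of $\sigma$ would require the exponent $m+\dim G$. Our results strengthen it also for maps, see Corollary \ref{cor:maps}.

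The form of our statements is suggested by results on other equations. Blow-up of a critical norm along every sequence of times was proved by Seregin \cite{Ser} for Navier--Stokes, and by Miura and Takahashi \cite{MT} for the supercritical heat equation. Tao \cite{Tao} obtained a triple-logarithmic rate for Navier--Stokes in dimension three. Palasek \cite{Pal}, in higher dimensions, and Barker, Miura and Takahashi \cite{BMT}, for the heat equation, obtained quadruple-logarithmic rates. Logarithmic rates under a weak-type bound appear in \cite{BP1,BMT}, and the passage from a quantitative estimate to a supercritical criterion in \cite{BP2}.

From \cite{Tao,BP1} we take the overall plan: propagate concentration backwards in time, use Carleman inequalities to show that each scale leaves a trace at the final time, and sum over scales. Two further ingredients keep the loss at each scale to a single exponential. First, monotonicity forces the set of large torsion to have codimension two, so that it can be avoided by chains of logarithmically many balls (Lemma \ref{lem:chain}). Second, instead of looking for a regular annulus among exponentially many radii, we touch that set from outside with one large ball, at a time chosen by a counting argument (Proposition \ref{prop:scale}).

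\part{The harmonic section flow at the critical exponent}

\section{A priori estimates along the flow}

Constants $C,c,C_1,\dots$ are positive. Unless stated otherwise, they depend only on the data \eqref{A} and on $Q(0)$. We write $\Delta=-\nabla^*\nabla$ and $\Sigma_\rho(x,t):=B_\rho(x)\times[t-\rho^2,t]$. A set is \emph{$\rho$-separated} if its points are at mutual distance at least $\rho$.

\subsection{Extrinsic form of the flow}

By \cite{MS}, $G/H$ embeds isometrically and equivariantly in an orthogonal $G$-module $V$. Thus $\sigma$ becomes a bounded section $u$ of the vector bundle $P\times_GV$, which has a metric connection $\nabla$ with curvature $F$. Then $T=\nabla u$, and $\tau^\cV(\sigma)$ is the part of $\Delta u$ tangent to the fibre of $N$. In terms of the second fundamental form of $G/H\subset V$,
\begin{equation}\label{eq:u}
\partial_tu=\Delta u-\sum_i\mathrm{II}_u(T_i,T_i),\qquad \frac{d}{dt}E(\sigma_t)=-\|\partial_tu\|_{L^2}^2 .
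\end{equation}
Differentiating, and commuting $\nabla$ with $\Delta$, we get
\begin{equation}\label{eq:T}
|(\partial_t-\Delta)T|\leq C\big(|T||\nabla T|+|T|^3+1\big).
\end{equation}
Interior parabolic $L^p$ and Schauder estimates, applied to \eqref{eq:u} after rescaling, give for $\rho\leq1$:
\begin{equation}\label{eq:shi}
|T|\leq\rho^{-1}\text{ on }\Sigma_\rho(x,t)\quad\Longrightarrow\quad
|\nabla^kT|\leq C(k)\rho^{-k-1},\quad|\partial_tT|\leq C\rho^{-3}\quad\text{on }\Sigma_{\rho/2}(x,t).
\end{equation}
In particular, the flow continues as long as $Q$ is bounded. By \eqref{eq:T}, $(\partial_t-\Delta)|T|^2\leq C(1+|T|^2)^2$, so the maximum principle gives the doubling-time estimate, cf.\ \cite[Theorem 2]{LS}:
\begin{equation}\label{eq:double}
0\leq t'-t\leq\frac{c}{1+Q(t)^2}\quad\Longrightarrow\quad t'<\Tm\quad\text{and}\quad 1+Q(t')^2\leq2\big(1+Q(t)^2\big).
\end{equation}
The constants in \eqref{eq:T}--\eqref{eq:double} do not depend on $\sigma_0$.

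\subsection{Monotonicity and $\eps$-regularity}

The following lemma is a version of the results of Struwe \cite{Str} and Chen--Struwe \cite{CS}, cf.\ \cite{FLMS}. We include a proof in the form needed here.

\begin{lemma}\label{lem:eps}
Suppose $\int_{B_\rho(x)}|T(0)|^2\leq\Lambda_0\rho^{m-2}$ for all $x$ and $\rho$. There are $\Lambda,\kappa\geq1$ and $\eps,\rho_1\in(0,\frac12)$, depending only on the data \eqref{A} and on $\Lambda_0$, such that:
\begin{enumerate}[(i)]
\item $\int_{B_\rho(x)}|T(t)|^2\leq\Lambda\rho^{m-2}$, for all $x$, $\rho$ and $t$.
\item If $\rho\leq\rho_1$, $t\geq\rho^2$ and $|T(x,t)|\geq\rho^{-1}$, then $\int_{B_{\kappa\rho}(x)}|T(t-\rho^2)|^2\geq\eps\rho^{m-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here constants depend on $\sigma_0$ only through $\Lambda_0$, which also bounds $E(\sigma_0)$. Fix a centre $(\bar x,\bar t)$ and let $d=d(\bar x,\cdot)$. Truncating $d$ smoothly below the injectivity radius and squaring, we obtain a smooth function $f$ with
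\[
cd^2\leq f\leq d^2,\qquad|\nabla f|^2\leq4f,\qquad|\nabla^2f-2g|\leq Cf .
\]
For $\tau=\bar t-t\in(0,1]$, put $\phi=\tau^{-m/2}e^{-f/4\tau}$ and $\Phi(t)=\tau\int|T|^2\phi$. Integration by parts, using \eqref{eq:u} and $\nabla_iT_j-\nabla_jT_i=F_{ij}u$, gives
\begin{align*}
\frac d{dt}\int|T|^2\phi={}&-2\int|\partial_tu+T(\nabla\log\phi)|^2\phi+\int|T|^2(\partial_t+\Delta)\phi\\
&-2\int\phi\,(\nabla_i\nabla_j\log\phi)\langle T_i,T_j\rangle-2\int\nabla_j\phi\,\langle F_{ij}u,T_i\rangle .
\end{align*}
We have $\tau(\partial_t+\Delta)\phi\leq Cf\phi$, $|2\tau\nabla^2\log\phi+g|\leq Cf$, $\tau|\nabla\phi|\leq\sqrt f\phi$ and $\int\phi\leq C$. Hence $\Phi'\leq C\int f|T|^2\phi+C$. Separating the cases $f\leq\sqrt\tau$ and $f>\sqrt\tau$ shows that $f\phi\leq\sqrt\tau\phi+C$. Thus $\Phi'\leq C\tau^{-1/2}\Phi+C$, and so
\begin{equation}\label{eq:mono}
\Phi(t')\leq C\Phi(t)+C(t'-t),\qquad\max\{0,\bar t-1\}\leq t\leq t'<\bar t .
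\end{equation}

(i) For $\rho\geq1$, use the energy bound. For $\rho<1$, take the centre $(x,t+\rho^2)$. At the time $\max\{0,\bar t-1\}$ we have $\Phi\leq C$, either by the hypothesis summed over dyadic annuli or by the energy bound. Now apply \eqref{eq:mono}.

(ii) Let $s\in[0,\rho/2)$ maximise $(\rho/2-s)\max_{\overline\Sigma_s(x,t)}|T|$, and let the inner maximum be attained at $(x',t')$, with value $1/(4\ell)$. The product is at least $\frac12$, so $\ell\leq\frac12(\rho/2-s)$, and maximality gives $|T|\leq1/(2\ell)$ on $\Sigma_\ell(x',t')$. By \eqref{eq:shi}, $|T(t')|\geq1/(8\ell)$ on $B_{c\ell}(x')$. For the centre $(x',t'+\ell^2)$ this means $\Phi(t')\geq c$. By \eqref{eq:mono}, $\Phi(t-\rho^2)\geq c'>0$ if $\rho_1$ is small. At that time $\tau\in[\rho^2/2,2\rho^2]$, so by (i) the complement of $B_{\kappa\rho}(x)$ contributes at most $c'/2$ when $\kappa$ is large.
\end{proof}

\subsection{The regularity scale}

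We apply Lemma \ref{lem:eps} with $\Lambda_0=C(1+Q(0)^2)$. By \eqref{eq:double}, we may fix $t_\flat\in(0,\Tm)$, depending only on \eqref{A} and $Q(0)$, such that $Q\leq C$ on $[0,t_\flat]$. Let $\rho_0:=\frac1{10}\min\{\rho_1,\sqrt{t_\flat}\}$. For $t\geq t_\flat/2$ define, in the manner of \cite{CHN},
\[
\reg(x,t):=\max\{\rho\leq\rho_0:\ |T|\leq\rho^{-1}\text{ on }\Sigma_\rho(x,t)\},\qquad
S_\rho(t):=\{x:\reg(x,t)<\rho\}.
\]
The function $\reg(\cdot,t)$ is positive and $1$-Lipschitz.

\begin{lemma}\label{lem:count}
Let $0<\rho\leq\rho_0$.
\begin{enumerate}[(i)]
\item If $\|T(t)\|_{m,\infty}\leq K$, then any $\rho$-separated set of points $x$ with $\int_{B_{3\kappa\rho}(x)}|T(t)|^2\geq\eps\rho^{m-2}$ has at most $CK^m$ elements.
\item If $t\geq t_\flat/2$ and $\|T(t-2\rho^2)\|_{m,\infty}\leq K$, then any $\rho$-separated subset of $S_\rho(t)$ has at most $CK^m$ elements, and $\int_{S_\rho(t)}|T(t)|^2\leq CK^m\rho^{m-2}$.
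\item If $t\geq t_\flat/2$ and $s\geq\rho$, then $\vol(S_\rho(t)\cap B_s(y))\leq C\rho^2s^{m-2}$ for every $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $n$ points as in (i), the balls $B_{3\kappa\rho}(x)$ have bounded overlap. Their union $U$ therefore satisfies
\begin{equation}\label{eq:count}
cn\rho^{m-2}\leq\int_U|T|^2\leq CK^2(\vol U)^{1-2/m}\leq CK^2n^{1-2/m}\rho^{m-2},
\end{equation}
which proves (i).

If $x\in S_\rho(t)$, then $|T(x',t')|>\rho^{-1}$ at some $(x',t')\in\Sigma_\rho(x,t)$. Lemma \ref{lem:eps}--(ii), with radius $(t'-t+2\rho^2)^{1/2}\in[\rho,2\rho]$, gives
\[
\int_{B_{3\kappa\rho}(x)}|T(t-2\rho^2)|^2\geq\eps\rho^{m-2}.
\]
So the count in (ii) follows from (i). The $\rho$-balls about a maximal separated subset cover $S_\rho(t)$, and Lemma \ref{lem:eps}--(i) bounds the integral on each of them.

Finally, take $n$ points of $S_\rho(t)\cap B_s(y)$ which are $\rho$-separated. The first inequality in \eqref{eq:count}, at time $t-2\rho^2$, and Lemma \ref{lem:eps}--(i) give $n\leq C(s/\rho)^{m-2}$. This implies (iii).
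\end{proof}

By (iii), regular points can be joined by short chains of regular balls. The proof uses the link between quasihyperbolic distance and bounded mean oscillation, familiar from \cite{Jon}.

\begin{lemma}\label{lem:chain}
Let $t\geq t_\flat/2$, $r\leq\rho_0$, $A\geq4$ and $\delta:=\min\{\reg(\cdot,t),r/8\}$. Suppose $d(p,p')\leq(\kappa+5)r$ and $\delta(p),\delta(p')\geq r/(2A)$. Then there are points $p=p_0,\dots,p_J=p'$ with
\[
J\leq C\log A\qquad\text{and}\qquad d(p_j,p_{j+1})\leq\delta(p_j)/16 .
\]
\end{lemma}

\begin{proof}
Let $s\leq2(\kappa+5)r$ and $s'=\min\{s,r/8\}\geq cs$. By Lemma \ref{lem:count}--(iii),
\[
\int_{B_s(y)}\delta^{-1}\leq\frac{\vol B_s(y)}{s'}+\int_0^{s'}\vol\big(S_\rho(t)\cap B_s(y)\big)\frac{d\rho}{\rho^2}\leq Cs^{m-1}.
\]
Let $v$ be the distance from $p$ in the metric $\delta^{-2}g$, so that $|\nabla v|\leq\delta^{-1}$. Consider two nested balls of radius at most $2(\kappa+5)r$, whose radii are within a factor of two. By the $L^1$ Poincar\'e inequality, the means of $v$ on them differ by at most $C$. We can pass from $B_{r/4A}(p)$ to $B_{r/4A}(p')$ in $C\log A$ such steps. On each of these two balls, $v$ differs by at most $1$ from its value at the centre. Hence $v(p')\leq C\log A$.

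Along an almost minimising path from $p$ to $p'$, let $p_{j+1}$ be the first point after $p_j$ at $g$-distance $\delta(p_j)/16$ from it, or $p'$ if there is none. Since $\delta$ is $1$-Lipschitz, each step but the last has length at least $1/17$ in the metric $\delta^{-2}g$.
\end{proof}

\section{Propagation of smallness for the torsion}

\subsection{A Carleman inequality}

We use a variant of the Gaussian Carleman inequality of \cite{ESS}, with an initial term as in \cite[Proposition 4.3]{Tao}. For $D\geq3$, put
\[
\beta:=\frac1{128},\qquad h(s):=\frac{10\log s-s+1}{9},\qquad
\omega(x,s):=\exp\Big(-\frac{|x|^2}{4s}-\frac{D^2}{4}h(s)\Big).
\]
On $[\beta,5]$, the function $h$ is increasing, and
\begin{equation}\label{eq:h}
(sh')'=-\tfrac19,\qquad h(\beta)>-6,\qquad h(1)=0,\qquad h(4)>1,\qquad \tfrac1s+h(s)\geq1 .
\end{equation}
The last inequality holds because its left-hand side has derivative $(s-1)(9-s)/(9s^2)$.

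\begin{lemma}\label{lem:carl}
Let $W$ be a smooth, compactly supported, vector-valued function on $\R^m\times[\beta,5]$ which vanishes near $s=5$. Then, with $C$ independent of $D$,
\[
\iint\big(D^2|W|^2+|\nabla W|^2\big)\omega\leq C\iint|(\partial_s+\Delta)W|^2\omega+CD^2\int_{s=\beta}|W|^2\omega .
\]
\end{lemma}

\begin{proof}
Put $\alpha=D^2/8$, $v=\omega^{1/2}W$ and $U=\alpha h'-|x|^2/(16s^2)$. Then $\omega^{1/2}(\partial_s+\Delta)W=\mathcal Sv+\mathcal Av$, where
\[
\mathcal S=\Delta+U,\qquad\mathcal A=\partial_s+\frac{x}{2s}\cdot\nabla+\frac m{4s}.
\]
Integrating by parts in $L^2(\R^m)$, and using $(sh')'=-\frac19$,
\begin{align*}
2\langle\mathcal Sv,\mathcal Av\rangle
&=\frac d{ds}\langle\mathcal Sv,v\rangle-\frac1s\|\nabla v\|^2-\int\Big(\partial_sU+\frac x{2s}\cdot\nabla U\Big)|v|^2\\
&=\frac1s\frac d{ds}\big(s\langle\mathcal Sv,v\rangle\big)+\frac{\alpha}{9s}\|v\|^2 .
\end{align*}
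Multiply by $s$ and integrate. Since $s\langle\mathcal Sv,v\rangle\leq\alpha sh'\|v\|^2\leq2\alpha\|v\|^2$, we find
\[
\frac\alpha9\iint|v|^2\leq5\iint|\mathcal Sv+\mathcal Av|^2+2\alpha\|v(\beta)\|^2,
\]
which is the required bound on $W$. For the gradient, note that $(\partial_s-\Delta)\omega=(\frac m{2s}-2\alpha h')\omega\geq-C\alpha\omega$. Hence
\[
\frac d{ds}\int|W|^2\omega\geq\int\big(2|\nabla W|^2+2\langle W,(\partial_s+\Delta)W\rangle-C\alpha|W|^2\big)\omega .
\]
The left-hand side has non-positive integral over $[\beta,5]$, and the bound on $\nabla W$ follows.
\end{proof}

\subsection{One step backwards in time}

The next estimate will serve both for backward uniqueness and for unique continuation in space. What matters is that the loss in the exponent is only linear in $\lambda$.

\begin{proposition}\label{prop:step}
Let $\theta:=1/(5m+15)$. There is $\gamma\in(0,\frac1{10}]$ and, for each $\lambda\in(0,\frac12]$, a number $L(\lambda)$ with the following property. Let
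\[
L\geq L(\lambda),\qquad0<r\leq e^{-L},\qquad r/L\leq\mu\leq r,\qquad R=\mu\sqrt L,\qquad t\geq t_\flat/2 .
\]
If $\reg(\cdot,t)\geq\mu/\gamma$ on $B_R(y)$ and $r|T(t)|\leq e^{-L}$ on $B_{R/4}(y)$, then
\[
r|T(t-\mu^2)|\leq e^{-\theta\lambda L}\quad\text{on }B_{(1-\lambda)R}(y).
\]
\end{proposition}

\begin{proof}
Let $\nu=\mu/\sqrt{1-\beta}$ and $D=R/\nu$, so that $D^2=(1-\beta)L$. In an orthonormal frame which is parallel along the geodesics from $y$, set
\[
w(x,s):=\nu\,T\big(\exp_y(\nu x),\,t-\nu^2(s-\beta)\big),\qquad|x|<D,\quad\beta\leq s\leq5 .
\]
Each point of $M\times\R$ occurring here is the vertex of a cylinder $\Sigma_{\mu/2\gamma}$ on which $|T|\leq\gamma/\mu$. In the coordinates $x$, the rescaled metric is Euclidean up to $O(R^2)$, and the connection coefficients and their first derivatives are $O(R^2)$. So \eqref{eq:shi} bounds $w$, $\nabla w$, $\nabla^2w$ and $\partial_sw$ by $C\gamma$, and \eqref{eq:T} gives, with Euclidean operators,
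\[
|(\partial_s+\Delta)w|\leq C\gamma\big(|w|+|\nabla w|\big)+CR^2 .
\]
For large $L$ we have $CR^2\leq CLe^{-2L}\leq e^{-D^2}$. Also $|w(x,\beta)|\leq2e^{-D^2}$ for $|x|<D/4$.

Let $\chi$ be a cut-off function, bounded in $C^2$, supported in $\{|x|<D,\,s<5\}$ and equal to $1$ on $\{|x|\leq D-1,\,s\leq4\}$. Apply Lemma \ref{lem:carl} to $W=\chi w$, and fix $\gamma$ so small that the terms $C\gamma(|W|+|\nabla W|)$ are absorbed on the left. We estimate what remains by means of \eqref{eq:h}:
\begin{itemize}
\item Everywhere $\omega\leq e^{3D^2/2}$. So the error $CR^2$, and the initial term on $|x|<D/4$, have integrands at most $Ce^{-D^2/2}$.
\item For $s=\beta$ and $|x|\geq D/4$, we have $\omega\leq e^{-2D^2+3D^2/2}=e^{-D^2/2}$.
\item For $s\geq4$, we have $\omega\leq e^{-D^2/4}$.
\item For $|x|\geq D-1$, we have $\omega\leq\exp\big(-\frac{D^2}4(\frac1s+h)+\frac D{2s}\big)\leq e^{-D^2/4+64D}$.
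\end{itemize}
The last two regions contain the support of the derivatives of $\chi$. Altogether,
\[
\iint|W|^2\omega\leq e^{-D^2/4+CD}.
\]

Let $|x_0|\leq(1-\lambda)D$ and $\zeta=|w(x_0,1)|$, and assume $\lambda D\geq2$. On the set where $|x-x_0|\leq1/D$ and $1-1/D\leq s\leq1$, we have $W=w$ and $\omega\geq e^{-(1-\lambda)D^2/4-CD}$. Since $w$ is bounded and Lipschitz, $|w|\geq\zeta/2$ on a part of this set of measure at least $c(\zeta/D)^{m+1}$. Therefore
\[
\zeta^{m+3}\leq e^{-\lambda D^2/4+CD}.
\]
At the corresponding point $r|T(t-\mu^2)|=r\zeta/\nu\leq L\zeta$. Since $(1-\beta)/4>1/5$, the claim follows for $L$ large in terms of $\lambda$.
\end{proof}

\subsection{Torsion at a prescribed scale}

Fix a final time $t_1\in[t_\flat,\Tm)$. For $a<t_1$, let
\[
Z(a):=\Big\{x\in M:\ \max_{a\leq t\leq t_1}\sqrt{t-a}\;|T(x,t)|\geq1\Big\}.
\]
These sets are compact, and they decrease as $a$ increases. Theorems \ref{thm:conv} and \ref{thm:est} will follow from the next proposition, with two different choices of the times $a_i$.

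\begin{proposition}\label{prop:scale}
There are constants $A_0,C_1,C_2$ with the following property. Let $K\geq1$, $A\geq A_0$, $1\leq n\leq A$ and $\eta:=\exp(-A^{C_2})$. Let $2/Q(t_1)\leq\rho\leq\eta$ and
\[
t_1-\rho^2\leq a_0<a_1<\dots<a_n\leq t_1-\rho^2/4 .
\]
Suppose that:
\begin{enumerate}[(a)]
\item every $\rho$-separated subset of $Z(a_0)$ has at most $n$ elements;
\item for each $i<n$, there is a time $t_0$ such that
\[
\|T(t_0)\|_{m,\infty}\leq K\qquad\text{and}\qquad\frac{\rho^2}{A^2}\leq a_i-t_0\leq\frac{a_{i+1}-a_i}{C_1K^{2m}} .
\]
\end{enumerate}
Then
\begin{equation}\label{eq:scale}
\vol\{|T(t_1)|\geq\eta/\rho\}\geq\eta\rho^m .
\end{equation}
\end{proposition}

\begin{proof}
The constants $C_1,\dots,C_5$ below do not depend on $A$ or $K$, and $A_0$ is chosen last. In particular $\eta\leq\rho_0$, so all the times considered exceed $t_\flat/2$.

\smallskip\noindent\emph{Step 1: choice of a time.}
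Each $Z(a_i)$ contains the maximum points of $|T(t_1)|$, because $\rho Q(t_1)\geq2$. The largest cardinality of a $\rho$-separated subset of $Z(a_i)$ is thus a non-increasing function of $i\in\{0,\dots,n\}$, with values in $\{1,\dots,n\}$. It takes the same value at two consecutive times $a=a_i$ and $b=a_{i+1}$. A largest separated subset of $Z(b)$ is then maximal in $Z(a)$ too. Setting $r:=\sqrt{t_1-a}\in[\rho/2,\rho]$, we conclude that
\begin{equation}\label{eq:cover}
Z(a)\text{ is covered by at most $A$ balls of radius $2r$ with centres in }Z(b).
\end{equation}
Let $t_0$ be the time given by (b) for this $i$.

\smallskip\noindent\emph{Step 2: a regular point with definite torsion.}
Let $z_0\in Z(a)$ and $t_*\in[a,a+r^2/A^2]$. We claim that there is a point $p'$ with
\begin{equation}\label{eq:witness}
d(p',z_0)\leq(\kappa+2)r,\qquad\reg(p',t_*)\geq\frac r{2A},\qquad r|T(p',t_*)|\geq c .
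\end{equation}
By \eqref{eq:cover}, there are $z$ within $2r$ of $z_0$ and $t\in(b,t_1]$ such that $|T(z,t)|\geq(t-b)^{-1/2}$. Take $C_1\geq2$, so that $t_*-a\leq a-t_0\leq(b-a)/2$. Define $s,\ell>0$ by $s^2=t-t_*$ and $2\ell^2=t_*-t_0$. Then
\[
\frac{r^2}{2A^2}\leq\ell^2\leq a-t_0,\qquad\frac12C_1K^{2m}\ell^2\leq\frac{b-a}2\leq s^2\leq r^2 .
\]
Since $|T(z,t)|\geq1/s$, Lemma \ref{lem:eps}--(ii) gives $\int_{B_{\kappa s}(z)}|T(t_*)|^2\geq\eps s^{m-2}$. On the other hand, by Lemma \ref{lem:count}--(ii), and because $m\geq3$,
\[
\int_{S_\ell(t_*)}|T(t_*)|^2\leq CK^m\ell^{m-2}\leq CK^m\frac\ell s\,s^{m-2}\leq\frac\eps2s^{m-2},
\]
once $C_1$ is fixed large enough. So $|T(p',t_*)|\geq c/s$ at some $p'\in B_{\kappa s}(z)\setminus S_\ell(t_*)$, which proves \eqref{eq:witness}.

\smallskip\noindent\emph{Step 3: propagation in space.}
Let $z_0$ and $t_*$ be as in Step 2, and let $d(y,z_0)\leq2r$. We claim that, for a suitable $C_3\geq7$, and provided $C_2\geq C_3$,
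\begin{equation}\label{eq:lower}
\sup_{B_{r/4}(y)}r|T(t_*)|>\exp(-A^{C_3}).
\end{equation}
By Lemma \ref{lem:count}--(iii), for large $A$ there is $p\in B_{r/8}(y)$ with $\reg(p,t_*)\geq r/(2A)$. Join $p$ to $p'$ by a chain $p_0,\dots,p_J$ from Lemma \ref{lem:chain}, at time $t_*$, and put $R_j=\delta(p_j)/2$. Then $\frac{15}{16}R_j\leq R_{j+1}\leq\frac{17}{16}R_j$. As $J\leq C\log A$, there is $C_4\geq1$ such that
\[
A^{-C_4}r\leq R_j\leq r/16 .
\]
Moreover $B_{R_0/4}(p_0)\subset B_{r/4}(y)$ and $B_{R_{j+1}/4}(p_{j+1})\subset B_{R_j/2}(p_j)$. Define
\[
L_j:=(\theta/2)^jA^{C_3},\qquad\mu_j:=R_j/\sqrt{L_j},\qquad s_j:=t_*-\sum_{k<j}\mu_k^2,
\]
and use $J\leq C\log A$ again to fix $C_3$ so that $L_J\geq A^{2C_4+5}$. Then $r/L_j\leq\mu_j\leq r$ and
\[
t_*-s_J\leq r^2A^{-2C_4-4}\leq\min_jR_j^2 .
\]
For $x\in B_{R_j}(p_j)$, this gives $\Sigma_{R_j}(x,s_j)\subset\Sigma_{2R_j}(p_j,t_*)$, and so $\reg(x,s_j)\geq R_j\geq\mu_j/\gamma$.

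Suppose \eqref{eq:lower} fails. Proposition \ref{prop:step}, with $\lambda=\frac12$, shows by induction that $r|T(s_j)|\leq e^{-L_j}$ on $B_{R_j/4}(p_j)$, for all $j\leq J$. By \eqref{eq:shi} and \eqref{eq:witness}, $|\partial_tT(p',\cdot)|\leq C(A/r)^3$ on $[s_J,t_*]$. Hence
\[
r|T(p',t_*)|\leq e^{-L_J}+CA^{-3},
\]
which contradicts \eqref{eq:witness} when $A_0$ is large.

\smallskip\noindent\emph{Step 4: propagation in time.}
We now choose new parameters for Proposition \ref{prop:step}. Let $\lambda=\theta/16$ and $\alpha=(1-\gamma^2/4)^{1/2}\in(\frac12,1)$, and set
\[
\mu_i:=\tfrac12\gamma\alpha^ir,\qquad s_i:=a+\alpha^{2i}r^2,\qquad\text{so that}\quad s_0=t_1,\quad s_{i+1}=s_i-\mu_i^2 .
\]
Let $I$ be the least index with $r^2/\mu_I^2\geq A^{C_3}$. Then $I\leq C\log A$ and $s_I\in[a,a+r^2/A^2]$. For $0\leq i\leq I$, let
\[
R_i:=(2\lambda)^{i-I}r,\qquad L_i:=R_i^2/\mu_i^2 .
\]
Then $r/L_i\leq\mu_i\leq r$ and, for some $C_5$,
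\[
L_{i+1}=4\lambda^2\alpha^{-2}L_i\leq\theta\lambda L_i,\qquad A^{C_3}\leq L_i\leq A^{C_5},\qquad R_0\leq A^{C_5}r .
\]
Fix $C_2:=C_5+1$, so that $r\leq\eta\leq e^{-L_i}$.

By \eqref{eq:cover}, the $(R_0+r)$-neighbourhood of $Z(a)$ has volume at most $CA(A^{C_5}\eta)^m<\vol M$. Since $M$ is connected, some point $y_0$ lies at distance exactly $R_0+r$ from $Z(a)$. Let $z_0\in Z(a)$ be a nearest point. On a minimising geodesic from $y_0$ to $z_0$, let $y_i$ be the point at distance $R_i+r$ from $z_0$. Then
\[
B_{R_i}(y_i)\subset B_{R_0}(y_0),\qquad B_{R_{i+1}/4}(y_{i+1})\subset B_{(1-\lambda)R_i}(y_i).
\]
On $B_{R_0+r}(y_0)$ we have $|T(t)|<(t-a)^{-1/2}$ for all $t\in(a,t_1]$. Therefore
\begin{equation}\label{eq:clean}
\reg(\cdot,s_i)\geq\tfrac12\sqrt{s_i-a}=\mu_i/\gamma\quad\text{on }B_{R_0}(y_0).
\end{equation}

Suppose $r|T(t_1)|\leq e^{-L_0}$ on $B_{R_0/4}(y_0)$. Proposition \ref{prop:step} then gives $r|T(s_i)|\leq e^{-L_i}$ on $B_{R_i/4}(y_i)$, by induction. For $i=I$ this contradicts \eqref{eq:lower}, because $R_I=r$ and $d(y_I,z_0)=2r$. So $r|T(x,t_1)|>e^{-L_0}$ at some $x\in B_{R_0/4}(y_0)$. By \eqref{eq:clean} with $i=0$, and \eqref{eq:shi}, we have $r|T(t_1)|\geq\frac12e^{-L_0}$ on the ball of radius $ce^{-L_0}r$ about $x$. Since $\eta\leq e^{-AL_0}$ and $\rho/2\leq r\leq\rho$, this proves \eqref{eq:scale}.
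\end{proof}

\section{Conditions for long-time existence and convergence}

\subsection{The quantitative estimate}

\begin{proof}[Proof of Theorem \ref{thm:est}]
For $t\leq t_\flat$, \eqref{eq:main} follows from $Q(t)\leq C$. Otherwise, take $t_1=t$. Let $n=\lceil CK^m\rceil$ be the bound in Lemma \ref{lem:count}--(ii), let $A=A_0+4C_1nK^{2m}\leq K^C$, and let $\eta=\exp(-A^{C_2})$. For any $\rho\in[2/Q(t),\eta]$, take the equally spaced times
\[
a_i:=t-\frac{\rho^2}2+\frac{i\rho^2}{4n},\qquad0\leq i\leq n .
\]
At a point of $Z(a_0)$, we have $|T|\geq\sqrt2/\rho$ at some time in $[t-\rho^2,t]$. So $Z(a_0)\subset S_\rho(t)$, and hypothesis (a) of Proposition \ref{prop:scale} follows from Lemma \ref{lem:count}--(ii). Hypothesis (b) holds with $t_0=a_i-\rho^2/A^2$. Writing $\xi=\eta/\rho$ in \eqref{eq:scale}, we obtain
\[
\xi^m\vol\{|T(t)|\geq\xi\}\geq\eta^{m+1}\qquad\text{for }1\leq\xi\leq\eta Q(t)/2 .
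\]
Integration against $d\xi/\xi$ gives $\int|T(t)|^m\geq\eta^{m+1}\log(\eta Q(t)/2)$, which is trivially true if that range is empty. Since $\eta\geq\exp(-K^C)$, this proves \eqref{eq:main}.

Assertion (i) follows because $\|T\|_{m,\infty}\leq\|T\|_{L^m}$. Assertions (ii) and (iii) follow from (i) and \eqref{eq:main}, respectively, because $1+Q(t)^2\geq c/(\Tm-t)$ by \eqref{eq:double}.
\end{proof}

\subsection{Torsion bounded along a sequence of times}

\begin{proposition}\label{prop:seq}
Let $q<\infty$, and suppose $\|T(\tau_k)\|_{m,q}$ is bounded for some sequence $\tau_k\nearrow\Tm$. Then $\Tm=\infty$, and $Q(\tau_k)$ is bounded.
\end{proposition}

\begin{proof}
We may assume $q\geq m$. Let $K\geq1$ bound both $\|T(\tau_k)\|_{m,q}$ and $\|T(\tau_k)\|_{m,\infty}$. Call an integer $j$ \emph{active} at time $t$ if, for some $x$,
\[
\int_{B_{2\kappa2^{-j}}(x)}|T(t)|^2\geq\frac\eps2\,2^{-(j+1)(m-2)} .
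\]
Let $T^*$ be the decreasing rearrangement of $|T(\tau_k)|$, and put $\Psi(v)=v^{2/m-1}\int_0^v(T^*)^2$. If $j$ is active at $\tau_k$, then $\Psi\geq c$ on $[C2^{-jm},2C2^{-jm}]$, and these intervals are disjoint. As $m>2$, Hardy's inequality gives
\[
\int_0^\infty\Psi^{q/2}\,\frac{dv}v\leq C(q)\int_0^\infty\big(v^{1/m}T^*\big)^q\,\frac{dv}v\leq C(q)K^q .
\]
So at most $n_0$ integers are active at $\tau_k$, with $n_0$ independent of $k$.

\smallskip\noindent\emph{Finite time.}
Suppose $\Tm<\infty$. Take $t_0=\tau_k$ and $t_1=\tau_l\geq t_\flat$, with $k<l$ and $\rho:=\sqrt{t_1-t_0}\leq\rho_0$. By Lemma \ref{lem:eps}--(ii), each $z\in Z(t_0)$ has a radius $\rho_z\leq\rho$ such that
\[
\int_{B_{\kappa\rho_z}(z)}|T(t_0)|^2\geq\eps\rho_z^{m-2}.
\]
The integer $j$ with $2^{-j-1}<\rho_z\leq2^{-j}$ is active at $t_0$. In a $\rho$-separated subset of $Z(t_0)$, at most $CK^m$ points share the same $j$, by Lemma \ref{lem:count}--(i) with radius $2^{-j-1}$. Such a subset thus has at most $n:=1+\lceil CK^mn_0\rceil$ elements. Put
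\[
\Gamma:=1+C_1K^{2m},\qquad A:=A_0+n+2\Gamma^n,\qquad a_i:=t_0+\tfrac12\rho^2\Gamma^{i-n}\quad(0\leq i\leq n).
\]
Hypotheses (a) and (b) of Proposition \ref{prop:scale} hold, with the same $t_0$ for every $i$. So \eqref{eq:scale} holds whenever $2/Q(t_1)\leq\rho\leq\eta$, where $\eta$ does not depend on $k$ or $l$. In that case, the interval $\eta/(2\rho)\leq\xi\leq\eta/\rho$ contributes at least $c_0:=(\eta^{1+1/m}/2)^q\log2$ to $\|T(t_1)\|_{m,q}^q$.

Pass to a subsequence with $\Tm-\tau_1\leq\eta^2$ and $\Tm-\tau_{k+1}\leq(\Tm-\tau_k)/8$. For fixed $l$, the intervals attached to different $k<l$ are then disjoint. By \eqref{eq:double}, $Q(\tau_l)\to\infty$. Hence, given any $k_0$, all of $k=1,\dots,k_0$ are admissible when $l$ is large. Thus $K^q\geq c_0k_0$ for every $k_0$, which is absurd.

\smallskip\noindent\emph{Infinite time.}
Now $\Tm=\infty$. Suppose that $|T(x_k,\tau_k)|\to\infty$ along a subsequence, and fix $\rho=2^{-j}\leq\rho_1$. For large $k$, Lemma \ref{lem:eps}--(ii) gives $\int_{B_{\kappa\rho}(x_k)}|T(\tau_k-\rho^2)|^2\geq\eps\rho^{m-2}$. If $\chi$ is a cut-off function between this ball and its double, then
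\[
\Big|\frac d{dt}\int\chi|T|^2\Big|\leq2\|\partial_tu\|_{L^2}^2+C\rho^{-1}\|\partial_tu\|_{L^2}.
\]
By \eqref{eq:u}, $\int_0^\infty\|\partial_tu\|_{L^2}^2\,dt<\infty$, so the integral of the right-hand side over $[\tau_k-\rho^2,\tau_k]$ tends to zero. Therefore $j$ is active at $\tau_k$ for all large $k$. Doing this for $n_0+1$ values of $j$ gives a contradiction.
\end{proof}

\subsection{Convergence to a harmonic structure}

We use the \L ojasiewicz--Simon inequality \cite[Theorem 3]{Sim}: if $s_\infty$ is a smooth harmonic map between closed Riemannian manifolds, and the target is real-analytic, then there are $C>0$ and $\vartheta\in(0,\frac12]$ such that
\[
|E(s)-E(s_\infty)|^{1-\vartheta}\leq C\|\tau(s)\|_{L^2}
\]
for all smooth $s$ in a $C^3$-neighbourhood of $s_\infty$. The space $G/H$ is real-analytic. For the equivariant lift $s:P\to G/H$ of a section $\sigma$, the difference $E(s)-\vol(G)E(\sigma)$ is constant, and $\tau(s)$ is the lift of $\tau^\cV(\sigma)$ \cite[\S\S1.5, 2.4]{LS}. So the same inequality holds for sections. The deduction of convergence from it is Simon's.

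\begin{proof}[Proof of Theorem \ref{thm:conv}]
In case (ii), let $B$ be the supremum in the hypothesis, and put $X(t)=\log\log(e^e+\max_{[0,t]}Q)$. Theorem \ref{thm:est}--(i) gives $X\leq\big(2+(BX^c)^{1/m}\big)^C$. If $c<m/C$, then $X$ is bounded. So $Q$ is bounded and $\Tm=\infty$. In case (i), Proposition \ref{prop:seq} applies. In both cases, therefore, $\Tm=\infty$ and $Q(\tau_k)$ is bounded for some $\tau_k\to\infty$.

By \eqref{eq:double}, $Q$ is uniformly bounded on the intervals $[\tau_k,\tau_k+2\delta]$, for some $\delta>0$. By \eqref{eq:u}, there are $\tau_k'\in[\tau_k+\delta,\tau_k+2\delta]$ with $\|\partial_tu(\tau_k')\|_{L^2}\to0$. By \eqref{eq:shi}, a subsequence of $\sigma_{\tau_k'}$ converges smoothly to a harmonic section $\sigma_\infty$, and $E(\sigma_t)\searrow E(\sigma_\infty)$.

Let $\mathcal U$ be an open $C^3$-ball about $\sigma_\infty$ on which the gradient inequality holds. Let $I_k$ be the maximal interval starting at $\tau_k'$ on which $\sigma_t\in\mathcal U$. We may assume $E(\sigma_t)>E(\sigma_\infty)$ for all $t$, since otherwise the flow is eventually stationary. On $I_k$,
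\[
-\frac d{dt}\big(E(\sigma_t)-E(\sigma_\infty)\big)^\vartheta\geq\frac\vartheta C\|\partial_tu\|_{L^2}.
\]
Integrating, we find that $\sup_{t\in I_k}\|u(t)-u_\infty\|_{L^2}\to0$ as $k\to\infty$. Now $Q$ is uniformly bounded on $[\tau_k,\tau_k']\cup I_k$, so by \eqref{eq:shi} every derivative of $u$ is uniformly bounded on $I_k$. By interpolation, the same limit holds in every $C^j$-norm. Hence $I_k=[\tau_k',\infty)$ for large $k$, and $\sigma_t\to\sigma_\infty$ smoothly.
\end{proof}

\part{Instances and sharpness}

\section{Parallelisms on $\mathbb S^3$ and $\Gt$-structures on $\mathbb S^7$}

We produce a singularity by the small-energy method of Chen and Ding \cite{CD}, which was used for geometric structures on flat tori in \cite{HL,FLMS}. Symmetry then controls the torsion up to the singular time. Related cohomogeneity-one reductions for $\Gt$-solitons appear in \cite{IK}.

\subsection{Torsion of a symmetric structure}

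For $m=3,7$, the real spinor bundle of $\mathbb S^m$ has rank $m+1$. Its projectivisation is $N$, with round fibre $\SO(m)/H=\R P^m$. We normalise the fibre to have curvature one, which does not affect the flow. A unit spinor field $u$ then defines a section with $|T|=|\nabla u|$, and \eqref{HSF} lifts to $\partial_tu=\Delta u+|\nabla u|^2u$.

The standard structure, namely the Hopf frame or the round nearly parallel $\Gt$-structure, is given by a unit Killing spinor $\psi$, with $\nabla_X\psi=\frac12X\cdot\psi$. Friedrich's inequality \cite{Fri} bounds the square of the Dirac operator of $\mathbb S^m$ below by $m^2/4$. By the Lichnerowicz formula, $\int|\nabla u|^2\geq\frac m4\int|u|^2$ for every spinor field $u$. Thus $\psi$ minimises $E$ among unit spinor fields.

Consider the group generated by the spin lifts of the rotations fixing the poles and, when $m=3$, by the parallel action of the unit quaternions on spinors. The stabiliser of $\psi$ acts on $\mathbb S^m$ through $\SO(3)$ or $\Gt$. It is transitive on each sphere of latitude, and the isotropy group, $\SO(2)$ or $\mathrm{SU}(3)$, fixes no non-zero vector tangent to that sphere. The spinor bundle is $\R\psi\oplus T\mathbb S^m\cdot\psi$, so invariant unit spinor fields have the form
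\[
u=\cos f\,\psi+\sin f\;\partial_r\cdot\psi,\qquad f=f(r),\quad f(0),f(\pi)\in\pi\mathbb Z .
\]
For $X\perp\partial_r$, we compute
\[
\nabla_{\partial_r}u=(f'+\tfrac12)\,\partial_r\cdot u,\qquad
\nabla_Xu=X\cdot\big((\tfrac12\cos f+\sin f\cot r)\psi-\tfrac12\sin f\;\partial_r\cdot\psi\big),
\]
and so
\begin{equation}\label{eq:Tsym}
|T|^2=(f'+\tfrac12)^2+(m-1)\big(\tfrac14+\sin f\cos f\cot r+\sin^2f\cot^2r\big).
\end{equation}

\subsection{A singular flow with weak-$L^m$ torsion}

By uniqueness, the flow preserves invariance. By \eqref{eq:Tsym}, it reduces to
\begin{equation}\label{eq:f}
\partial_tf=f''+(m-1)\big(f'\cot r+\sin^2f\cot r-\sin f\cos f\cot^2r\big).
\end{equation}
By continuity, the values of $f$ at the poles do not change.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\chi:[0,\infty)\to[0,1]$ be smooth, zero near $0$ and equal to $1$ on $[1,\infty)$. Start from $f_\delta(r)=\pi\chi(\delta^{-1}\sin r)$, with $\delta$ small. The functions $sf_\delta$, $0\leq s\leq1$, give a homotopy from $\psi$ to $u(0)$. Along the flow, $u=\psi$ at the poles.

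Outside two polar caps of radius at most $2\delta$ we have $u(0)=-\psi$, and on these caps $|T(0)|\leq C/\delta$. Hence, with constants independent of $\delta$,
\[
\Lambda_0\leq C,\qquad E(u(0))\leq E(\psi)+C\delta^{m-2},\qquad\int_{B_{\kappa\rho}(x)}|T(0)|^2\leq C(\rho^m+\delta^{m-2}).
\]
Fix $\rho\leq\rho_1$ so that the last expression is less than $\eps\rho^{m-2}$ for all small $\delta$. Suppose $\Tm>\rho^2$ for a sequence $\delta\to0$. Lemma \ref{lem:eps}--(ii) gives $Q(\rho^2)\leq1/\rho$. Since $\psi$ minimises $E$, the energy identity gives
\[
\|u(\rho^2)-u(0)\|_{L^2}^2\leq\rho^2\big(E(u(0))-E(\psi)\big)\leq C\delta^{m-2}.
\]
So $u(\rho^2)+\psi$ tends to zero in $L^2$ with bounded gradient, and hence uniformly. But it equals $2\psi$ at the poles. Therefore $\Tm\leq\rho^2$ for all small $\delta$. We fix one such $\delta$.

The constants $-\pi$ and $2\pi$ solve \eqref{eq:f}, and $f=0$ at the poles. By the strong maximum principle, $-\pi<f<2\pi$ for all $t<\Tm$. Let $0<r_0<\pi$ and $t\geq\Tm/2$, and rescale \eqref{eq:f} on the backward cylinder of radius $c\sin r_0$ at $(r_0,t)$, with $c$ small and fixed. The result is a heat equation with bounded drift and bounded source, for a bounded function. The interior gradient estimate gives $|f'(r_0,t)|\leq C/\sin r_0$. Together with \eqref{eq:Tsym}, and smoothness on $[0,\Tm/2]$, this proves the theorem.
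\end{proof}

\section{Other geometric structures, and maps}

For the four geometries treated in \cite[Part 2]{LS}, Theorem \ref{thm:conv} halves the exponents $6$, $4n+2$, $4n$ and $14$ required there.

\begin{corollary}
On a closed manifold, the harmonic flow exists for all time and converges smoothly to a harmonic structure, provided that along some sequence $t_k\nearrow\Tm$ the torsion is bounded:
\begin{itemize}
\item in $L^3$, for parallelisms of a $3$-manifold;
\item in $L^{2n+1}$, for almost contact structures in dimension $2n+1\geq3$;
\item in $L^{2n}$, for almost complex structures in dimension $2n\geq4$;
\item in $L^7$, for $\Gt$-structures, and in $L^8$, for $\mathrm{Spin}(7)$-structures.
\end{itemize}
\end{corollary}

\begin{corollary}\label{cor:maps}
Let $u$ be a harmonic map heat flow from $M^m$, $m\geq3$, to any closed Riemannian manifold, and put $T=du$. Then Theorem \ref{thm:est} holds. Under either hypothesis of Theorem \ref{thm:conv}, the flow is global and converges smoothly to a harmonic map along a sequence of times. If the target is real-analytic, then the whole flow converges.
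\end{corollary}

\begin{proof}
Apart from the gradient inequality, Part 1 uses only that the fibre is a closed $G$-invariant submanifold of $V$. Take $G$ trivial, and embed the target by Nash's theorem.
\end{proof}

The assumption $m\geq3$ is needed here. On surfaces the $L^2$-norm of $du$ is non-increasing, and yet singularities occur \cite{CDY}.

\section*{Afterword: further developments}

\noindent\textbf{The optimal rate.} We do not know whether the double logarithm in Theorem \ref{thm:est}--(ii) is optimal. If $e^{K^C}$ in \eqref{eq:main} could be replaced by a power of $K$, then the rate would become a power of $\log\frac1{\Tm-t}$.

\medskip
\noindent\textbf{Universal exponents.} Our exponents depend on $\sigma_0$ through the constants of Lemma \ref{lem:eps}, which govern the length of the chains in Lemma \ref{lem:chain}. The exponents in the slower rates of \cite{Tao,BMT} do not depend on the solution, and it is natural to ask for the same here.

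\begin{thebibliography}{FLMS}

\bibitem[BMT]{BMT} T. Barker, H. Miura and J. Takahashi, \emph{Critical norm blow-up rates for the energy supercritical nonlinear heat equation}, arXiv:2412.09876.

\bibitem[BP1]{BP1} T. Barker and C. Prange, \emph{Quantitative regularity for the Navier--Stokes equations via spatial concentration}, Comm. Math. Phys. 385 (2021).

\bibitem[BP2]{BP2} T. Barker and C. Prange, \emph{Mild criticality breaking for the Navier--Stokes equations}, J. Math. Fluid Mech. 23 (2021).

\bibitem[CDY]{CDY} K.-C. Chang, W.-Y. Ding and R. Ye, \emph{Finite-time blow-up of the heat flow of harmonic maps from surfaces}, J. Differential Geom. 36 (1992).

\bibitem[CHN]{CHN} J. Cheeger, R. Haslhofer and A. Naber, \emph{Quantitative stratification and the regularity of harmonic map flow}, Calc. Var. Partial Differential Equations 53 (2015).

\bibitem[CD]{CD} Y. Chen and W.-Y. Ding, \emph{Blow-up and global existence for heat flows of harmonic maps}, Invent. Math. 99 (1990).

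\bibitem[CS]{CS} Y. Chen and M. Struwe, \emph{Existence and partial regularity results for the heat flow for harmonic maps}, Math. Z. 201 (1989).

\bibitem[DGK]{DGK} S. Dwivedi, P. Gianniotis and S. Karigiannis, \emph{A gradient flow of isometric $\Gt$-structures}, arXiv:1904.10068.

\bibitem[DLS]{DLS} S. Dwivedi, E. Loubeau and H. N. S\'a Earp, \emph{Harmonic flow of $\mathrm{Spin}(7)$-structures}, arXiv:2109.06340.

\bibitem[ESS]{ESS} L. Escauriaza, G. Seregin and V. \v Sver\'ak, \emph{$L_{3,\infty}$-solutions of the Navier--Stokes equations and backward uniqueness}, Russian Math. Surveys 58 (2003).

\bibitem[FL]{FL} D. Fadel and E. Loubeau, \emph{Topology of isometric classes and flows of geometric structures}, arXiv:2606.12031.

\bibitem[FLMS]{FLMS} D. Fadel, E. Loubeau, A. J. Moreno and H. N. S\'a Earp, \emph{Flows of geometric structures}, arXiv:2211.05197.

\bibitem[Fri]{Fri} T. Friedrich, \emph{Der erste Eigenwert des Dirac-Operators einer kompakten Riemannschen Mannigfaltigkeit nichtnegativer Skalarkr\"ummung}, Math. Nachr. 97 (1980).

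\bibitem[Gri]{Gri} S. Grigorian, \emph{Estimates and monotonicity for a heat flow of isometric $\Gt$-structures}, arXiv:1904.09010.

\bibitem[HL]{HL} W. He and B. Li, \emph{The harmonic heat flow of almost complex structures}, Trans. Amer. Math. Soc. 374 (2021).

\bibitem[IK]{IK} T. A. Ivey and S. Karigiannis, \emph{Cohomogeneity one solitons for the isometric flow of $\Gt$-structures}, arXiv:2402.01420.

\bibitem[Jon]{Jon} P. W. Jones, \emph{Extension theorems for BMO}, Indiana Univ. Math. J. 29 (1980).

\bibitem[LS]{LS} E. Loubeau and H. N. S\'a Earp, \emph{Harmonic flow of geometric structures}, arXiv:1907.06072.

\bibitem[MT]{MT} H. Miura and J. Takahashi, \emph{Critical norm blow-up for the energy supercritical nonlinear heat equation}, preprint (2023).

\bibitem[MS]{MS} J. D. Moore and R. Schlafly, \emph{On equivariant isometric embeddings}, Math. Z. 173 (1980).

\bibitem[Pal]{Pal} S. Palasek, \emph{A minimum critical blowup rate for the high-dimensional Navier--Stokes equations}, J. Math. Fluid Mech. 24 (2022).

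\bibitem[Ser]{Ser} G. Seregin, \emph{A certain necessary condition of potential blow up for Navier--Stokes equations}, Comm. Math. Phys. 312 (2012).

\bibitem[Sim]{Sim} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983).

\bibitem[Str]{Str} M. Struwe, \emph{On the evolution of harmonic maps in higher dimensions}, J. Differential Geom. 28 (1988).

\bibitem[Tao]{Tao} T. Tao, \emph{Quantitative bounds for critically bounded solutions to the Navier--Stokes equations}, Proc. Sympos. Pure Math. 104 (2021).

\bibitem[Wan]{Wan} C. Wang, \emph{Heat flow of harmonic maps whose gradients belong to $L^n_xL^\infty_t$}, Arch. Ration. Mech. Anal. 188 (2008).

\end{thebibliography}

\end{document}
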